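\documentclass{amsart}
\usepackage{amsmath,amssymb,dsfont,paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dee}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^L_\diamond}
\newcommand{\Hd}{\mathbb{H}_\diamond}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dH}{d_{\mathrm{Hell}}}

\title[Well-Posedness of Bayesian EIT]
      {Well-Posedness of Bayesian EIT:\\A Proof by Dirichlet's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dunlop and Stuart that, for the complete electrode model with a log-Gaussian, star-shaped or level set prior, the posterior distribution exists and is locally Lipschitz in the data in the Hellinger metric. Dirichlet's principle writes the dissipated power as a countable supremum of affine functions of the conductivity, so the forward map is measurable. Nothing else about the forward map is then needed. The three priors are handled by one argument, which applies to any prior on any jointly measurable family of conductivities.
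\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}

In Electrical Impedance Tomography (EIT) currents are driven through electrodes on the surface of a body, and the resulting voltages are used to estimate the conductivity inside. The standard description of the experiment is the complete electrode model of Somersalo, Cheney and Isaacson \cite{SCI}. Bayesian inversion of the discretised model was developed in \cite{KKSV}, and a general theory of Bayesian inversion on function space is set out in \cite{Stuart,DashtiStuart}.

Dunlop and Stuart \cite{DS} brought EIT into this theory. Their main result \cite[Theorem 3.8]{DS} asserts existence of the posterior, and its local Lipschitz dependence on the data, for three families of priors. The proof follows the strategy of Iglesias, Lu and Stuart \cite{ILS}, and consists largely of showing that the forward map is almost surely continuous. This takes a stability result for the PDE under convergence in measure of its coefficient, and a separate argument for each prior. Star-shaped inclusions call for a perimeter estimate on translates of a set, and level set priors for the fact that level sets of Gaussian fields are almost surely null. Growth bounds on the forward map, and moment and support properties of the priors, complete the proof. This strategy remains in use, both for EIT \cite{BEPS} and for related problems \cite{SA,YPZW}.

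The abstract theory has since been streamlined. For finite dimensional Gaussian noise, Latz \cite{Latz} obtains Hellinger continuity in the data for every measurable forward map, but gives up the Lipschitz estimate. Sprungk \cite[Theorem 5]{Sprungk} obtains a Lipschitz estimate for negative log-likelihoods that are square integrable under the prior; see also \cite{CL}. The elementary account \cite{GO} treats continuous forward maps and Gaussian priors. Each of these results takes measurability or continuity of the forward map as a hypothesis, and so leaves the longest part of the proof in \cite{DS} in place. In the study of PDEs with random coefficients, measurability of solutions has been proved by other means, for example with measurable correspondences and selection theorems \cite{BS,RR}. For electrode data a more elementary argument is available, because the data are determined by the values of an energy.

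\subsection{Our Contribution}
\begin{enumerate}[(i)]
\item We prove that the forward map is measurable directly from Dirichlet's principle. This replaces all of the continuity analysis in \cite{DS}. What is left to check for each prior can be read off from its defining formula.
\item We derive the Lipschitz estimate, with an explicit constant, from measurability alone. This removes the growth bounds and the moment and support conditions.
\item We thereby obtain \cite[Theorem 3.8]{DS} in full, and for arbitrary prior measures. Apart from elementary measure theory, the proof uses only separability of $H^1$, the Poincar\'e and trace inequalities, the Riesz representation theorem and Tonelli's theorem.
\end{enumerate}

The tools themselves are not new. Proposition \ref{prop:exist} is due to \cite{SCI}, and is proved here for completeness. The energy minimisation form of the electrode model can be found in the appendix of \cite{NTV}. Studying a random matrix through a variational formula for its quadratic form is standard in stochastic homogenisation \cite{AKM}, and restricting a supremum to a countable dense set is a classical way to prove measurability. Existence of the posterior for a measurable forward map is contained in \cite{DashtiStuart,Latz}. The idea of estimating the square root of the likelihood, rather than its logarithm, appears in \cite[Chapter 1]{SST}. Our contribution is the observation that these tools suffice for the whole theorem, which to our knowledge has not been made before.

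\subsection{Organisation of the Paper}
Section \ref{sec:forward} sets up the electrode model and proves that the voltages depend measurably on the unknown. Section \ref{sec:inverse} recalls the three priors, and then states and proves the theorem. Section \ref{sec:conc} compares the argument with the original one.

\section{The Forward Model}
\label{sec:forward}
The model is recalled in subsection \ref{ssec:cem} and solved in subsection \ref{ssec:weak}. Subsection \ref{ssec:meas} contains the main step of the paper.

\subsection{Problem Statement}
\label{ssec:cem}
The body is a bounded connected open set $D\subseteq\R^d$ with Lipschitz, for instance smooth, boundary. The electrodes $e_1,\ldots,e_L\subseteq\partial D$ have surface measures $|e_l|>0$ and contact impedances $z_l>0$. (Connectedness of $D$ and positivity of $|e_l|$ are standard parts of the model, and are tacit in \cite{DS}.) The conductivity $\sigma$ and the current pattern $I$ belong respectively to
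\[
L^\infty_+(D)=\big\{\sigma\in L^\infty(D)\;\big|\;\operatorname{ess\,inf}\sigma>0\big\},
\qquad
\Rd=\Big\{I\in\R^L\;\Big|\;\sum_{l=1}^L I_l=0\Big\}.
\]
One seeks a potential $v$ and electrode voltages $V$, grounded so that $V\in\Rd$, with
\[
\begin{cases}
\nabla\cdot(\sigma\nabla v)=0 & \text{in }D,\\
\sigma\,\partial_n v=0 & \text{on }\partial D\setminus\bigcup_l e_l,\\
v+z_l\,\sigma\,\partial_n v=V_l & \text{on }e_l,\quad l=1,\ldots,L,\\
\int_{e_l}\sigma\,\partial_n v\,\dee S=I_l & l=1,\ldots,L.
\end{cases}
\]

\subsection{Weak Formulation}
\label{ssec:weak}
Let $\Hd=H^1(D)\oplus\Rd$. This is a separable Hilbert space, whose elements we write as $v'=(v,V)$ and $w'=(w,W)$. Put
\[
B(v',w';\sigma)=\int_D\sigma\nabla v\cdot\nabla w\,\dee x
+\sum_{l=1}^L\frac1{z_l}\int_{e_l}(v-V_l)(w-W_l)\,\dee S.
\]
A weak solution is an element $v'\in\Hd$ such that
\begin{equation}
\label{eq:weak}
B(v',w';\sigma)=I\cdot W\qquad\text{for all }w'\in\Hd.
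\end{equation}
Neither side changes when the same constant is added to $w$ and to every $W_l$. Hence \eqref{eq:weak} is the weak problem of \cite{SCI,DS}, with the grounding used in \cite{DS}.

\begin{proposition}
\label{prop:exist}
For $\sigma\in L^\infty_+(D)$, the form $B(\cdot,\cdot;\sigma)$ is an inner product on $\Hd$ whose norm is equivalent to $\|\cdot\|_{\Hd}$. Consequently \eqref{eq:weak} has exactly one solution for each $I\in\Rd$.
\end{proposition}

\begin{proof}
The form is symmetric and non-negative, and it is bounded by the trace inequality. Given $w'\in\Hd$, let $b=B(w',w';\sigma)^{1/2}$ and let $c$ be the mean of $w$ over $D$. We write $C$ for constants independent of $w'$. The Poincar\'e inequality gives $\|w-c\|_{H^1(D)}\le Cb$, and then the trace inequality gives
\[
|e_l|^{1/2}|W_l-c|\le\|W_l-w\|_{L^2(e_l)}+\|w-c\|_{L^2(e_l)}\le Cb.
\]
Since the $W_l$ sum to zero, $|c|\le\max_l|W_l-c|\le Cb$. These three bounds yield $\|w'\|_{\Hd}\le Cb$. The last assertion follows from the Riesz representation theorem.
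\end{proof}

Write $v_I'$ for the solution, and $R(\sigma)I$ for its component in $\Rd$. The resistance map $R(\sigma):\Rd\to\Rd$ is linear. It is also symmetric, because \eqref{eq:weak} gives $K\cdot R(\sigma)I=B(v_K',v_I';\sigma)$ for $I,K\in\Rd$.

\subsection{Measurability of the Forward Map}
\label{ssec:meas}
Now let the conductivity $\sigma=F(u)$ depend on a parameter $u$ in a measurable space $(X,\mathcal F)$.

\begin{assumptions}
\label{ass:F}
The functions $F(u):D\to(0,\infty)$ are such that
\begin{enumerate}[(i)]
\item $F(u)\in L^\infty_+(D)$ for each $u\in X$, with bounds that may depend on $u$;
\item $(u,x)\mapsto F(u)(x)$ is $\mathcal F\otimes\mathcal B(D)$-measurable.
\end{enumerate}
\end{assumptions}

\begin{proposition}
\label{prop:meas}
Under Assumptions \ref{ass:F}, the map $u\mapsto R(F(u))I$ is measurable for every $I\in\Rd$.
\end{proposition}

\begin{proof}
Fix a countable dense set $\mathcal S\subseteq\Hd$. For $\sigma\in L^\infty_+(D)$ and $w'\in\Hd$, expanding the square and using \eqref{eq:weak} gives
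\[
B(v_I'-w',v_I'-w';\sigma)=I\cdot R(\sigma)I-2I\cdot W+B(w',w';\sigma).
\]
By Proposition \ref{prop:exist}, the infimum of the left-hand side over $w'\in\mathcal S$ is zero. We arrive at Dirichlet's principle in the form
\begin{equation}
\label{eq:dirichlet}
I\cdot R(\sigma)I=\sup_{w'\in\mathcal S}\big\{2I\cdot W-B(w',w';\sigma)\big\}.
\end{equation}
Set $\sigma=F(u)$. For fixed $w'$, the only term in braces that depends on $u$ is $\int_D F(u)(x)|\nabla w(x)|^2\,\dee x$, which is measurable in $u$ by Tonelli's theorem. As $\mathcal S$ is countable, the power $P_I(u):=I\cdot R(F(u))I$ is measurable for every $I\in\Rd$. By symmetry of the resistance map,
\[
K\cdot R(F(u))I=\tfrac14\big(P_{I+K}(u)-P_{I-K}(u)\big).
\]
Letting $K$ run through an orthonormal basis of $\Rd$ finishes the proof.
\end{proof}

\section{The Inverse Problem}
\label{sec:inverse}
Fix current patterns $I^{(1)},\ldots,I^{(J)}\in\Rd$, and define $\G:X\to Y:=\R^{JL}$ by
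\[
\G(u)=\big(R(F(u))I^{(1)},\ldots,R(F(u))I^{(J)}\big).
\]
The task is to infer $u$ from
\begin{equation}
\label{eq:data}
y=\G(u)+\eta,\qquad u\sim\mu_0,\quad\eta\sim N(0,\Gamma),
\end{equation}
where $u$ and $\eta$ are independent and $\Gamma$ is positive definite. Subsection \ref{ssec:prior} checks Assumptions \ref{ass:F} for the priors of \cite{DS}, and subsection \ref{ssec:post} treats the posterior.

\subsection{Choices of Prior}
\label{ssec:prior}
Spaces of continuous functions carry the supremum norm, and all parameter spaces carry their Borel $\sigma$-algebras. Assumptions \ref{ass:F} persist when $\mathcal F$ is enlarged, so the completed $\sigma$-algebras may be used instead.

In each example below, Assumption \ref{ass:F}(i) is evident. For (ii), note that if $T\subseteq\R^m$ is compact, the evaluation map $(g,t)\mapsto g(t)$ is continuous on $C^0(T)\times T$. Both factors are separable metric spaces, so it is measurable for the product $\sigma$-algebra. Each of the following formulae is a composition of such an evaluation with Borel functions, and therefore satisfies (ii).

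\subsubsection{Log-Gaussian prior}
Here $X=C^0(\overline D)$, the measure $\mu_0$ is Gaussian, and
\[
F_1(u)(x)=\exp(u(x)).
\]

\subsubsection{Star-shaped prior}
Let $T=[-\pi,\pi]\times[0,\pi]^{d-2}$, and let $h:\R^d\to T$ be the Borel map that sends a point to its polar angles. On the null set where an angle is undefined, we set that angle to zero. The unknown $u=(r,x_0)$ consists of a radial function and a centre, and lies in $X=C^0_P\times D$, where $C^0_P\subseteq C^0(T)$ is the subspace of periodic functions. The measure $\mu_0$ is a product measure, and for constants $\kappa_\pm>0$,
\[
F_2(r,x_0)(x)=\kappa_-+(\kappa_+-\kappa_-)\,
\mathds 1_{[0,\infty)}\big(r(h(x-x_0))-|x-x_0|\big).
\]

\subsubsection{Level set prior}
Again $X=C^0(\overline D)$ and $\mu_0$ is Gaussian. For thresholds $-\infty=c_0<c_1<\cdots<c_n=\infty$ and strictly positive $f_1,\ldots,f_n\in C^0(\overline D)$,
\[
F_3(u)(x)=\sum_{i=1}^n f_i(x)\,\mathds 1_{[c_{i-1},c_i)}(u(x)).
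\]

\subsection{The Likelihood and Posterior Distribution}
\label{ssec:post}
Write $|\cdot|_\Gamma=|\Gamma^{-1/2}\cdot|$, and define the potential and the normalising constant by
\[
\Phi(u;y)=\tfrac12|\G(u)-y|_\Gamma^2,\qquad
Z(y)=\int_X e^{-\Phi(u;y)}\,\mu_0(\dee u).
\]
The Hellinger distance between probability measures $\mu,\mu'\ll\mu_0$ is given by
\[
\dH(\mu,\mu')^2
=\frac12\int_X\bigg(\sqrt{\frac{\dee\mu}{\dee\mu_0}}-\sqrt{\frac{\dee\mu'}{\dee\mu_0}}\bigg)^2\dee\mu_0
=1-\int_X\sqrt{\frac{\dee\mu}{\dee\mu_0}\frac{\dee\mu'}{\dee\mu_0}}\,\dee\mu_0.
\]

\begin{theorem}[Existence and Well-Posedness]
\label{thm:main}
Let $(X,\mathcal F,\mu_0)$ be a probability space and let $F$ satisfy Assumptions \ref{ass:F}. In particular, any of the three priors of subsection \ref{ssec:prior} may be taken.
\begin{enumerate}[(i)]
\item For every $y\in Y$ we have $0<Z(y)\le1$. The probability measures $\mu^y\ll\mu_0$ defined by
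\[
\frac{\dee\mu^y}{\dee\mu_0}(u)=\frac1{Z(y)}\exp(-\Phi(u;y))
\]
form a regular conditional distribution of $u$ given $y$ in the model \eqref{eq:data}.
\item For every $\rho>0$ the number
\[
Z_\rho=\int_X\exp\Big(-\tfrac12\big(|\G(u)|_\Gamma+\rho\big)^2\Big)\,\mu_0(\dee u)
\]
is positive, and whenever $|y|_\Gamma,|y'|_\Gamma<\rho$,
\[
\dH(\mu^y,\mu^{y'})\le(8Z_\rho)^{-1/2}\,|y-y'|_\Gamma.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:meas} the map $\G$ is measurable, so $\Phi$ is jointly measurable. Both $Z(y)$ and $Z_\rho$ are expectations of functions with values in $(0,1]$, and hence lie in $(0,1]$.

(i) The noise has Lebesgue density $k\exp(-\frac12|\cdot|_\Gamma^2)$ for a constant $k>0$. By Tonelli's theorem, $y\mapsto\mu^y(A)$ is measurable for each $A\in\mathcal F$. By independence and Tonelli's theorem again, for Borel $E\subseteq Y$,
\[
\mathbb P(u\in A,\,y\in E)
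=\int_A\int_E k\,e^{-\Phi(u;y)}\,\dee y\,\mu_0(\dee u)
=\int_E\mu^y(A)\,kZ(y)\,\dee y.
\]
Taking $A=X$ shows that the data have law $kZ(y)\,\dee y$. The display is therefore the defining property of the conditional distribution.

(ii) Let $\psi_y(u)=\exp(-\frac14|\G(u)-y|_\Gamma^2)$. The function $t\mapsto e^{-t^2/4}$ is $\frac12$-Lipschitz, since $|t|\le1+t^2/4\le e^{t^2/4}$. Hence, whatever the size of $\G(u)$,
\[
|\psi_y(u)-\psi_{y'}(u)|\le\tfrac12|y-y'|_\Gamma.
\]
Take norms and inner products in $L^2(\mu_0)$. Then $\|\psi_y\|^2=Z(y)$, and $\psi_y/\|\psi_y\|$ is the square root of $\dee\mu^y/\dee\mu_0$. Using $2ab\le a^2+b^2$, we find
\begin{align*}
2\|\psi_y\|\|\psi_{y'}\|\,\dH(\mu^y,\mu^{y'})^2
&=2\|\psi_y\|\|\psi_{y'}\|-2\langle\psi_y,\psi_{y'}\rangle\\
&\le\|\psi_y-\psi_{y'}\|^2\le\tfrac14|y-y'|_\Gamma^2.
\end{align*}
The triangle inequality gives $Z(y),Z(y')\ge Z_\rho$. Thus $\|\psi_y\|\|\psi_{y'}\|\ge Z_\rho$, and the estimate follows.
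\end{proof}

\begin{remark}
A conditional distribution is determined only for almost every $y$. Since the data have an everywhere positive density, $(\mu^y)_{y\in Y}$ is the only version that is continuous in the Hellinger metric.
\end{remark}

\section{Conclusions}
\label{sec:conc}
The proof above differs from that of \cite{DS} as follows.
\begin{itemize}
\item Formula \eqref{eq:dirichlet} takes the place of the stability analysis of the PDE \cite[Proposition 2.7, Corollary 2.8]{DS}. Solutions for two different conductivities are never compared.
\item The geometric results \cite[Propositions 3.2 and 3.5]{DS} are not needed. Nor are the perimeter estimate, the theorem on Gaussian level sets, or the passage from almost sure continuity to measurability. Radial functions need not be Lipschitz even when the centre is unknown, and level sets may have positive volume.
\item The bounds on the potential \cite[Proposition 3.10]{DS}, the exponential moments of Gaussian measures, the positivity of the prior on balls and the appeal to the stability proof of \cite{ILS} are all replaced by the short computation in Theorem \ref{thm:main}. The only property of $\mu_0$ that is used is that it has mass one.
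\end{itemize}
Two features of the problem were essential to the argument.
\begin{itemize}
\item The form $B$ is symmetric and positive, and the measured voltages are dual to the applied currents. Complex admittivities would call for a substitute for \eqref{eq:dirichlet}.
\item The data are finite dimensional, so the noise has a Lebesgue density. Infinite dimensional data, as in the Calder\'on problem, are outside the scope of both \cite[Theorem 3.8]{DS} and Theorem \ref{thm:main}.
\end{itemize}

\end{document}
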